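\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\cj}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}
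\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[An elementary proof of the inviscid limit]
{An elementary proof of the inviscid limit for the singular stochastic complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the renormalized stochastic cubic complex Ginzburg-Landau equation on $\T^2$ at Gibbs equilibrium converges, almost surely and globally in time, to the cubic nonlinear Schr\"odinger equation as the viscosity vanishes. The result is due to Zine (2022), up to a correction of the renormalization that we explain. The proof combines an $L^2$ energy identity with the stationarity of the truncated dynamics. It needs no local well-posedness theory, Fourier restriction norms, Strichartz estimates or divisor bounds. Bourgain's theorem (1996) on the invariance of the Gibbs measure is not assumed and is proved along the way.
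\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The $\Phi^4_2$-measure and its dynamics}

We equip $\T^2=(\R/2\pi\Z)^2$ with the normalized Lebesgue measure and put
\[
\phi=\sum_{n\in\Z^2}\frac{g_n}{\jb n}e^{in\cdot x},\qquad W(t)=\sum_{n\in\Z^2}B_n(t)e^{in\cdot x}.
\]
Here $\jb n^2=1+|n|^2$, the $g_n$ are complex Gaussians with $\E|g_n|^2=1$, the $B_n$ are complex Brownian motions with $\E|B_n(t)|^2=t$, and all are independent. Let $\mu$ and $\Prob$ be the laws of $\phi$ and $W$, and let $\xi=\dt W$. The $\Phi^4_2$-measure is formally\footnote{With these normalizations, the constant that matches \eqref{formal} is $\frac12$.} $Z^{-1}\exp(-\frac12\int|u|^4dx)\,d\mu$. For every $\g\in[0,1]$ it is formally invariant under
\begin{equation}\label{formal}
\dt u=(\g+i)(\Delta-1)u-(\g+i)|u|^2u+\sqrt{2\g}\,\xi .
\end{equation}
This is the stochastic complex Ginzburg-Landau equation if $\g>0$, and the cubic nonlinear Schr\"odinger equation (NLS) if $\g=0$. Since $\phi\notin L^2$, both the measure and the equation must be renormalized.

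For $\g>0$, solutions are constructed by the method of Da Prato and Debussche \cite{DPD}; see \cite{Mat,Tre}. The case $\g=0$ is a theorem of Bourgain \cite{BO96}. Its proof was recently streamlined by Oh and Wang \cite{OW}, using the random tensor estimate of Deng, Nahmod, and Yue \cite{DNY}. The inviscid limit $\g\to0$ was studied for smooth noise in \cite{KS}, and in the present singular setting by Zine \cite{Zine,ZineT}. The arguments in \cite{BO96,OW,Zine} solve a fixed point problem in $X^{s,b}$-spaces around the linear solution. This takes a separate estimate for each way of distributing the linear solution and the remainder in the nonlinearity, followed by a globalization argument. Our aim is to show that these steps can be avoided.

\subsection{Renormalization and statement of the main result}

Let $P_N$ be the projection onto the frequencies $\jb n\le N$. Following \cite{BO96,Zine}, set
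\[
\Nf(u)=\big(|u|^2-2\|u\|_{2}^2\big)u,\qquad \Nf_N(u)=P_N\Nf(P_Nu),
\]
where $\|\cdot\|_p$ is the norm of $L^p(\T^2)$. Let $\s_N=\sum_{\jb n\le N}\jb n^{-2}$, and let $m_N(u)=\|P_Nu\|_2^2-\s_N$ be the renormalized mass. Given $f:\R\to\R$, we denote by $U_{\g,N}$ the solution of
\begin{equation}\label{eq}
\begin{gathered}
\dt U=(\g+i)(\Delta-1)U-F_{\g,N}(U)+\sqrt{2\g}\,\xi,\qquad U(0)=\phi,\\
F_{\g,N}(U)=(\g+i)\Nf_N(U)+\g f(m_N(U))P_NU .
\end{gathered}
\end{equation}
For $\g=0$ this is Bourgain's truncated NLS, whatever $f$ is.

The main result of \cite{Zine}, Theorem 1.4 there, is stated for $f=0$. In that form it needs a correction, because its Gibbs measure does not exist. The exponent printed in \cite{Zine} is $-\frac14\|P_Nu\|_4^4-\|P_Nu\|_2^4$, which tends to $-\infty$ almost surely. The potential that actually generates $\Nf_N$ is $\frac12\|P_Nu\|_4^4-\|P_Nu\|_2^4$. It converges, but it behaves like $-\frac12|c|^4$ when the zero mode $c$ is large, so the corresponding density is not $\mu$-integrable for any $N$. Accordingly, for $f=0$ and $N=1$ the zero mode solves the explosive equation $dc=(\g+i)(|c|^2-1)c\,dt+\sqrt{2\g}\,dB_0$.

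The dissipative part of the equation must therefore confine the mass. We fix $G\in C^2(\R)$ with $G,G',G''$ bounded, and put
\begin{equation}\label{fV}
\begin{gathered}
f(m)=2m+G'(m),\\
V_N(u)=\tfrac12\|P_Nu\|_4^4-\|P_Nu\|_2^4+m_N(u)^2+G(m_N(u)).
\end{gathered}
\end{equation}
The first three terms of $V_N$ add up to the Wick power $\frac12\int:\!|P_Nu|^4\!:dx$. The measures $d\rho_N=Z_N^{-1}e^{-V_N}d\mu$ converge in total variation to a measure $\rho$ equivalent to $\mu$ (Lemma \ref{nelson}). For $G=0$, $\rho$ is the $\Phi^4_2$-measure. If $G(m)=-m^2$ on $[-R,R]$, then \eqref{eq} is the equation of \cite{Zine} as long as $|m_N|\le R$.

Write $S_\g(t)=e^{(\g+i)t(\Delta-1)}$, $\I_\g F(t)=\int_0^tS_\g(t-t')F(t')\,dt'$, and
\[
z_\g(t)=S_\g(t)\phi+\sqrt{2\g}\int_0^tS_\g(t-t')\,dW(t').
\]
The space $C(\R_+;H^{-\eps})$ carries the topology of locally uniform convergence.

\begin{theorem}\label{main}
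Let $f$ be as in \eqref{fV}, $0\le s<\frac13$, and $\eps>0$. Almost surely with respect to $\rho\otimes\Prob$, all the solutions $U_{\g,N}$ are global, and $U_{\g,N}-z_\g$ converges in $C([0,1]\times[0,T];H^s)$ as $N\to\infty$, for every $T>0$. The limits $u_\g=\lim_NU_{\g,N}\in C(\R_+;H^{-\eps})$ have the following properties.

\smallskip\noindent
\textup{(i) (global well-posedness and invariance)} Fix $\g\in[0,1]$ and let $\phi$ have law $\rho$. Then $u_\g(t)$ has law $\rho$ for all $t\ge0$. The solutions of \eqref{eq} with data of law $\rho_N$, coupled so as to equal $\phi$ with probability tending to one, converge to $u_\g$ in probability. Moreover, $F_{\g,N}(u_\g)$ converges in probability in $L^1_{\rm loc}(\R_+;H^{-1/2})$ to a limit $F_\g(u_\g)$, and $u_\g=z_\g-\I_\g F_\g(u_\g)$.

\smallskip\noindent
\textup{(ii) (convergence)} Almost surely, $\g\mapsto u_\g$ is continuous from $[0,1]$ to $C(\R_+;H^{-\eps})$. In particular, $u_\g$ converges to the solution $u_0$ of the renormalized NLS as $\g\to0$.
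\end{theorem}

This is \cite[Theorem 1.4]{Zine} with the correction above. As in that theorem, well-posedness means convergence of the truncated dynamics. For the uncorrected equation, part (i) cannot be kept as stated. We recover local existence and the inviscid limit on arbitrarily long time intervals.

\begin{theorem}\label{uncorrected}
Let $f=0$ and $\eps>0$. Almost surely with respect to $\mu\otimes\Prob$, for every $T>0$ there are $T_*,\g_*>0$ with the following property. On the set of $(\g,t)$ given by
\[
\big([0,1]\times[0,T_*]\big)\cup\big([0,\g_*]\times[0,T]\big),
\]
the solutions $U_{\g,N}(t)$ exist for large $N$ and converge uniformly in $H^{-\eps}$ to a continuous limit. As $\g\to0$, this limit converges to $u_0$ in $C([0,T];H^{-\eps})$.
\end{theorem}

\subsection{Outline of the proof}

We compare two truncated solutions $u_1,u_2$, with cutoffs of size $N$, directly in $L^2$. Put $w=u_1-u_2$ and $\jb{u,h}=\int u\bar h\,dx$. The starting point is the identity
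\begin{equation}\label{key}
\Im\jb{\Nf(u_1)-\Nf(u_2),w}=\frac12\sum_{j=1}^2\Im\Big(\int u_j^2\,\bar w^2dx-2\jb{u_j,w}^2\Big).
\end{equation}
The right side is a quadratic form in $w$, and each of its two terms has coefficients that depend on a single solution. We therefore need the law of each solution, which is known by stationarity, but never their joint law.

The quantities involved diverge only like powers of $\log N$. Hence, on any time interval of length $\tau$, a stationary solution stays within $\tau(\log N)^C$ of a linear solution. It follows that any gain from time averaging for the \emph{linear} solution passes, with a smaller exponent, to the \emph{nonlinear} one. We use this twice.

First, the truncation error is $O(N^{-1/3+})$ (Proposition \ref{cubic}). Second, frequencies of $u_j$ above $K=(\log N)^C$ make a harmless contribution to the time integral of \eqref{key} (Proposition \ref{quadratic}). The frequencies below $K$ are handled by Gronwall's inequality and amplify errors only by $N^{o(1)}$ (Proposition \ref{stab}). For a fixed $\g$, this is the whole proof. To treat all $\g$ at once, we work on a grid of values of $\g$. There we control the low frequencies by induction on $N$ for small $\g$, and by dissipation otherwise.

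\subsection{Further remarks}

\begin{remark}
The closest earlier method is that of Bourgain and Bulut \cite{BB}, who use invariance to bound truncated solutions and then compare two truncations. Gronwall estimates with logarithmically divergent coefficients go back to Yudovich \cite{Yud}; see \cite{BO00} for NLS with Gibbsian data. The fixed-time bounds of Lemma \ref{fixed} are standard; see \cite{OT}.

In Proposition \ref{quadratic}, the use of the non-commutative Khintchine inequality for a potential averaged along the Schr\"odinger flow follows Black, Drogin, and Hern\'andez \cite{BDH}. Its combination with decoupling is the mechanism of Kaneshiro's proof \cite{Kan} of the random tensor estimate. A different comparison of solutions with unknown joint law, for Hartree equations, appears in \cite{NZZ}. What we add is the combination of \eqref{key} with the short-time transfer described above.
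\end{remark}

\begin{remark}
The remainder $u_\g-z_\g$ is bounded in $H^{1/3-}$ uniformly in $\g$. The corresponding bound in \cite[Remark 1.6]{Zine} is in $H^{1/4-}$.
\end{remark}

\section{Notations and basic lemmas}

\subsection{Notations}

We fix $T\in\N$. Constants may depend on $T$ and $G$. Let $E_N$ be the range of $P_N$, and let $\ld_n=\jb n^2$. For $N\ge3$ we write $\ell=\log N$, so that $\s_N\les\ell$. We drop $\g$ from $S_\g$, $\I_\g$ and $F_{\g,N}$ when it is fixed. By the Cauchy-Schwarz and Sobolev inequalities,
\begin{equation}\label{sob}
\|P_Nh\|_\infty\les N\|h\|_2,\qquad \|P_Nh\|_\infty^2\le\s_N\|h\|_{H^1}^2,\qquad \|h\|_4^2+\big\||h|^2\big\|_{H^{1/2}}\les\|h\|_{H^1}^2 .
\end{equation}

The process $z_\g$ is defined for all $\g$ simultaneously by
\[
z_\g=S_\g(t)\phi+\sqrt{2\g}\,\big(W+(\g+i)(\Delta-1)\I_\g W\big).
\]
For $t\le T$, the operator $S_\g(t)-S_{\g'}(t)$ has norm $O(N^2|\g-\g'|)$ on $E_N$. Hence
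\begin{equation}\label{zgamma}
\|P_N(z_\g-z_{\g'})\|_{C_TL^2}\les N^4|\g-\g'|^{1/2}\big(\|P_N\phi\|_2+\|P_NW\|_{C_TL^2}\big).
\end{equation}
Under $\mu\otimes\Prob$, the Fourier coefficients $z_n$ of $z_\g$ are independent Gaussian processes with
\begin{equation}\label{cov}
\E\,z_n(t)\cj{z_n(t')}=\ld_n^{-1}e^{-i\ld_n(t-t')-\g\ld_n|t-t'|},\qquad \E\,z_n(t)z_n(t')=0 .
\end{equation}
We put $u_{\g,N}=P_NU_{\g,N}$ and $v_{\g,N}=U_{\g,N}-z_\g$. Then \eqref{eq} is the following equation in the finite-dimensional space $E_N$:
\begin{equation}\label{duh}
u_{\g,N}=P_Nz_\g+v_{\g,N},\qquad v_{\g,N}=-\I_\g F_{\g,N}(u_{\g,N}).
\end{equation}

Let $q_L(u)=|P_Lu|^2-\s_L$, whose mean is $m_L(u)$. Define
\[
b(u,u';h)=\int uu'\,\bar h^2dx-2\jb{u,h}\jb{u',h},\qquad b_L(u;h)=b(P_Lu,P_Lu;h).
\]
Note that $|b(u,u';h)|\le3\|u\|_\infty\|u'\|_\infty\|h\|_2^2$. For a path $u$, cutoffs $K\le L$ and an interval $I=[t_0,t_0+\tau]$, let
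\[
\A_I^{K,L}(u)=\sup_{h\in E_L,\ \|h\|_2=1}\Big|\int_I(b_L-b_K)\big(u(t);S_\g(t-t_0)h\big)\,dt\Big| .
\]

\subsection{Tools from stochastic analysis}

\begin{lemma}[Nelson's estimate]\label{nelson}
The potentials $V_N$ converge $\mu$-almost surely to a finite limit $V$, and $e^{-V_N}\to e^{-V}$ in $L^p(\mu)$ for every $p<\infty$.
\end{lemma}

For $G=0$, the $L^p$ convergence is classical; see \cite{OT} for the complex-valued case. The almost sure convergence holds because $\int:\!|P_N\phi|^4\!:dx$ and $m_N(\phi)$ are $L^2$-bounded martingales. The general case follows, since $G$ is bounded and continuous. We set $d\rho=Z^{-1}e^{-V}d\mu$. The sets $\Sigma_R=\{\sup_NV_N\le R\}$ satisfy
\begin{equation}\label{transfer}
\lim_{R\to\infty}\mu(\Sigma_R)=1,\qquad \mu\le C_R\,\rho_N\ \text{ on }\Sigma_R\text{ for all }N.
\end{equation}

For a random variable $X$ and a number $Y>0$, we write $X\prec Y$ if
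\[
\|X\|_{L^p(\Omega)}\le(p\ell)^CY\qquad\text{for all }p\ge2,
\]
with $C$ independent of $N$, of $\g$, and of any cutoffs and times on which $X$ depends. This relation is preserved by products and by integration. By Lemma \ref{nelson} and Cauchy-Schwarz, a bound $X\prec Y$ under $\mu\otimes\Prob$ also holds under $\rho_N\otimes\Prob$ and $\rho\otimes\Prob$.

\begin{lemma}\label{rules}
\textup{(a)} If $X$ is a Hilbert-space-valued polynomial of degree at most three in Gaussian variables, then $\|X\|\prec(\E\|X\|^2)^{1/2}$.

\textup{(b)} The maximum of $N^{O(1)}$ variables, each $\prec Y$, is $\prec Y$. Let $X(\zeta)$ be a continuous process on a fixed cube with $X(\zeta)\prec Y$ and $X(\zeta)-X(\zeta')\prec N^{O(1)}|\zeta-\zeta'|^{1/2}$, where $Y\ge N^{-O(1)}$. Then $\sup_\zeta|X(\zeta)|\prec Y$.

\textup{(c)} If $X\prec Y$, there is $C_0$ such that, for every $A$, the probability of $|X|>\frac12\ell^{C_0}Y$ is at most $N^{-A}$ for large $N$.
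\end{lemma}

\begin{proof}
Part (a) is the Wiener chaos estimate $\|X\|_{L^p}\le(p-1)^{3/2}\|X\|_{L^2}$ \cite[Theorem I.22]{Simon}, combined with Minkowski's inequality. For the maximum in (b), use the $L^{p+\ell}$-norm and $N^{1/\ell}=e$. For the supremum, Kolmogorov's criterion shows that the $\frac14$-H\"older seminorm of $X$ is $\prec N^{O(1)}$, so it suffices to take the maximum over a grid of mesh $N^{-O(1)}$. Part (c) is Markov's inequality with $p=\ell$.
\end{proof}

\begin{lemma}[non-commutative Khintchine inequality]\label{nck}
Let $A$ be a random complex $d\times d$ matrix with $A^{\mathsf T}=A$, whose entries have jointly Gaussian, centered real and imaginary parts. Let $\varsigma^2=\sup_{|x|=1}\E|Ax|^2$. Then the operator norm of $A$ has $L^p(\Omega)$-norm $O\big((p+\log d)^{1/2}\varsigma\big)$.
\end{lemma}

Indeed, \cite[Theorem 1.5]{Tropp} states that $\|A\|\ge t$ has probability at most $2d\,e^{-t^2/2\varsigma^2}$, with $\varsigma^2=\max(\|\E A^*A\|,\|\E AA^*\|)$. The two norms agree when $A^{\mathsf T}=A$.

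\section{Deterministic estimates}

\subsection{A dissipative bound}

\begin{lemma}\label{diss}
Let $0<\g_0\le\g\le1$ and $\zeta,e\in C([0,T];E_K)$, with $\|e\|_{C_TH^{-1}}\le1$. If
\[
\dt y=(\g+i)(\Delta-1)y-F_K(y+\zeta)+e,\qquad y(0)=0,
\]
then
\[
\|y\|_{C_TL^2}^2+\int_0^T\|y\|_{H^1}^2dt\les_{\g_0}\big(1+\s_K+\|\zeta\|_{C_TL^\infty}\big)^4 .
\]
\end{lemma}

\begin{proof}
Let $u=y+\zeta$. By \eqref{fV},
\begin{gather*}
\Re\jb{F_K(u),u}=\g\big(\|u\|_4^4-(2\s_K-G'(m_K(u)))\|u\|_2^2\big),\\
|\jb{F_K(u),\zeta}|\les\big(\|u\|_4^3+(1+\s_K)\|u\|_4\big)\|\zeta\|_\infty .
\end{gather*}
Young's inequality gives $\Re\jb{F_K(u),y}\ge-C_{\g_0}(1+\s_K+\|\zeta\|_\infty)^4$. Pair the equation with $y$, and absorb $\jb{e,y}$ into $\g\|y\|_{H^1}^2$.
\end{proof}

Taking $e=0$ and $\zeta=P_Nz_\g$ shows that \eqref{duh} has a global solution for every $\g>0$. For $\g=0$ this follows from the conservation of mass. By ODE theory, $u_{\g,N}(t)$ is continuous in $(\g,t)$.

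\subsection{The difference of two nonlinearities}

Let $u_1,u_2\in E_M$, and write $w=u_1-u_2$, $u_+=u_1+u_2$ and $m^{(j)}=m_M(u_j)$. Choose $c\in\R$ with $|c|\le\|f'\|_\infty$ and $f(m^{(1)})-f(m^{(2)})=c(m^{(1)}-m^{(2)})$. Define real-linear operators by
\begin{align*}
\cH h&=\Big[\sum_{j=1}^2\big(|u_j|^2-\|u_j\|_2^2\big)-\tfrac12\big(|w|^2-\|w\|_2^2\big)\Big]h-\tfrac12\jb{h,u_+}u_+,\\
\cB h&=\tfrac12\sum_{j=1}^2\big(u_j^2\bar h-2\jb{u_j,h}u_j\big),\\
\cJ h&=\tfrac12\big(f(m^{(1)})+f(m^{(2)})\big)h+\tfrac c2\,(\Re\jb{h,u_+})\,u_+ .
\end{align*}

\begin{lemma}\label{identity}
Let $\cL=(\g+i)(\cH+\cB)+\g\cJ$. Then $F_M(u_1)-F_M(u_2)=P_M\cL w$, and
\begin{equation}\label{form}
\Re\jb{\cL h,h}=\g\Re\jb{(\cH+\cJ)h,h}+\Re\Big(\frac{\g+i}2\sum_{j=1}^2b_M(u_j;h)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|u_1|^2u_1-|u_2|^2u_2=(|u_1|^2+|u_2|^2)w+u_1u_2\bar w$ and $2u_1u_2=u_1^2+u_2^2-w^2$. Since $m^{(1)}-m^{(2)}=\Re\jb{w,u_+}$, we also have
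\begin{gather*}
2\big(\|u_1\|_2^2u_1-\|u_2\|_2^2u_2\big)=\big(\|u_1\|_2^2+\|u_2\|_2^2\big)w+\tfrac12\jb{w,u_+}u_++\tfrac12\jb{u_+,w}u_+,\\
\jb{u_+,w}u_+=2\jb{u_1,w}u_1+2\jb{u_2,w}u_2-\|w\|_2^2w .
\end{gather*}
Together these give $\Nf(u_1)-\Nf(u_2)=(\cH+\cB)w$. Likewise, $f(m^{(1)})u_1-f(m^{(2)})u_2=\cJ w$. Finally, $\jb{\cH h,h}$ is real, which gives \eqref{form} and also \eqref{key}.
\end{proof}

\subsection{Stability}

Let $C_0\ge1$ be a constant, to be fixed in Section \ref{SEC:proof}. Given a large $N$, put
\begin{equation}\label{param}
\Theta=\lceil\ell^{C_0}\rceil,\qquad\tau=\Theta^{-4},\qquad K=\Theta^{32},\qquad\Lambda(u)=\int_0^T\|P_Ku\|_\infty^2dt .
\end{equation}
For $N\le M\le2N$ and $u\in C([0,T];E_M)$, let $[u]_{\g,M}$ be the largest of
\[
\max_{L\le M}\|P_Lu\|_{C_TL^\infty},\qquad
K^{1/2}\max_{K\le L\le M}\|q_L(u)-q_K(u)\|_{C_TH^{-1/2}},\qquad
\tau^{-2}\max_{K\le L\le M}\max_I\A_I^{K,L}(u).
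\]
Here $I$ runs over the intervals $I_k=[t_k,t_{k+1}]\subset[0,T]$, where $t_k=k\tau$. Note that $[P_Nu]_{\g,N}\le[u]_{\g,M}$.

\begin{proposition}\label{stab}
Let $N$ be large, $N\le M\le2N$, and $\g\in[0,1]$. Suppose that $u_1,u_2\in C([0,T];E_M)$ satisfy $[u_j]_{\g,M}\le\Theta$, $\Lambda(u_1)\le\ell^{1/2}$, and
\[
u_1-u_2=-\I\big(F_M(u_1)-F_M(u_2)\big)+D,\qquad\|D\|_{C_TL^2}\le\eta\le N^{-1/4}.
\]
Then $\|u_1-u_2\|_{C_TL^2}\le e^{\ell^{2/3}}\eta$.
\end{proposition}

\begin{proof}
Let $w=u_1-u_2$, and let $[0,t_*]\subset[0,T]$ be the maximal interval on which $\|w\|_2\le N^{-1/8}$. We work on this interval, where $\|P_Kw\|_\infty\le1$ by \eqref{sob}. By Lemma \ref{identity}, $h=w-D$ solves
\begin{equation}\label{heq}
\dt h=(\g+i)(\Delta-1)h-P_M\cL(h+D),\qquad h(0)=0,
\end{equation}
and $\|\cL\|_{L^2\to L^2}\les\Theta^2$. Put $a(t)=1+\s_K+\|P_Ku_1(t)\|_\infty^2$. Since $\s_K\les\log\ell$, we have $\int_0^Ta\,dt\les\ell^{1/2}$.

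We first claim that
\begin{equation}\label{absorb}
|\jb{(\cH+\cJ)h,h}|\le\|h\|_{H^1}^2+Ca\|h\|_2^2 .
\end{equation}
Write $|u_j|^2-\|u_j\|_2^2=q_K(u_j)+Q_j-m^{(j)}$, where $Q_j=q_M(u_j)-q_K(u_j)$. Then $\|q_K(u_j)\|_\infty\les a$ and $\|Q_j\|_{H^{-1/2}}\le\Theta K^{-1/2}$. As $m^{(j)}$ is the mean of $q_K(u_j)+Q_j$, it follows that $|m^{(j)}|+|f(m^{(j)})|\les a$. Next, \eqref{sob} and $\|w\|_4^2\le\|w\|_\infty\|w\|_2$ give
\[
\Big|\int Q_j|h|^2dx\Big|+\int|w|^2|h|^2dx\les\Theta\big(K^{-1/2}+N^{-1/8}\big)\|h\|_{H^1}^2 .
\]
Splitting $u_+$ at frequency $K$ gives $|\jb{h,u_+}|^2\les a\|h\|_2^2+\Theta^2K^{-2}\|h\|_{H^1}^2$. The coefficients of $\|h\|_{H^1}^2$ tend to zero as $N\to\infty$, so \eqref{absorb} follows.

Pair \eqref{heq} with $h$ and use \eqref{form}. The dissipation $-2\g\|h\|_{H^1}^2$ absorbs the first term of \eqref{absorb}, and $|b_K(u_j;h)|\les a\|h\|_2^2$. Therefore
\begin{equation}\label{energy}
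\frac d{dt}\|h\|_2^2\le Ca\|h\|_2^2+C\Theta^2\eta\|h\|_2-\Re\Big((\g+i)\sum_{j=1}^2(b_M-b_K)(u_j;h)\Big).
\end{equation}

Let $e_k=\|h(t_k)\|_2^2+\Theta^4\eta^2$. Since $\tau\Theta^2\le1$, Duhamel's formula and Gronwall's inequality applied to \eqref{heq} give, for $t\in I_k\cap[0,t_*]$,
\begin{equation}\label{short}
\|h(t)\|_2\les e_k^{1/2},\qquad\|h(t)-S(t-t_k)h(t_k)\|_2\les\tau\Theta^2e_k^{1/2}.
\end{equation}
If $t_{k+1}\le t_*$, replacing $h(t)$ by $S(t-t_k)h(t_k)$ therefore yields
\[
\Big|\int_{I_k}(b_M-b_K)(u_j;h)\,dt\Big|\les\big(\A_{I_k}^{K,M}(u_j)+\tau^2\Theta^4\big)e_k\les\tau e_k .
\]
Integrating \eqref{energy} over $I_k$, and using $\Theta^2\eta\le e_k^{1/2}$ and $a\ge1$, we find
\[
e_{k+1}\le\Big(1+C\int_{I_k}a\,dt\Big)e_k .
\]
Thus $e_k\le\Theta^4\eta^2e^{C\ell^{1/2}}$ whenever $t_k\le t_*$. By \eqref{short}, $\|w\|_2\le e^{\ell^{2/3}}\eta<N^{-1/8}$ on $[0,t_*]$ for large $N$. Hence $t_*=T$.
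\end{proof}

\section{Counting estimates}

Dispersion enters the proof only through the next two lemmas.

\begin{lemma}\label{count}
Let $\theta:\Z^2\to\Z$. Suppose that, as a function of one of the two coordinates, $\theta$ is a non-constant polynomial of degree at most two, for each value of the other coordinate. Then, for $\frac13\le L\le N$,
\[
\sum_{L<\jb n\le N}\frac1{\ld_n\jb{\theta(n)}}\les\frac\ell L .
\]
\end{lemma}

\begin{proof}
A dyadic shell $\jb n\sim R$ is covered by $O(R)$ lines parallel to the chosen axis. Each line contains $O(R)$ points of the shell, and $\theta$ takes each value at most twice on it. So $\sum\jb{\theta(n)}^{-1}\les\ell$ on each line, and the shell contributes $O(\ell/R)$. Now sum over $R$.
\end{proof}

\begin{lemma}\label{osc}
Let $0<\tau\le1$ and $\kappa\in\R$. Let $\psi\ge0$ on $[0,\tau]^2$ be affine on each of the triangles $t>t'$ and $t<t'$. Then
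\[
\Big|\int_0^\tau\!\!\int_0^\tau e^{i\kappa(t-t')-\psi(t,t')}\,dt\,dt'\Big|\les\frac\tau{\jb\kappa}.
\]
\end{lemma}

\begin{proof}
On each triangle, the integrand is an exponential in $t$ of modulus at most one, whose rate has modulus at least $|\kappa|$. Its integral in $t$ is thus at most $\min(1,2/|\kappa|)$ in modulus.
\end{proof}

\section{Bounds on the stochastic terms}

In this section $N\ge3$, $\g\in[0,1]$, $u=u_{\g,N}$ and $z=P_Nz_\g$. The cutoffs $K\le L\le N$ and the time $\tau\le1$ are arbitrary, not tied to \eqref{param}. All bounds involving $u$ are under $\rho_N\otimes\Prob$.

\subsection{Stationarity and fixed-time bounds}

The measure $\rho_N$ is invariant under \eqref{eq}. Indeed, the high modes are independent stationary Ornstein-Uhlenbeck processes. On $E_N$, the density of $\rho_N$ is proportional to $e^{-H}$, where $H=\|u\|_{H^1}^2+V_N(u)$, and
\[
du=-\g\,\partial_{\bar u}H\,dt+\sqrt{2\g}\,P_NdW-i\,\partial_{\bar u}H_0\,dt,\qquad H_0=H-m_N^2-G(m_N).
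\]
The first two terms form the Langevin dynamics of $e^{-H}$. The last is a divergence-free vector field that conserves $H_0$ and $m_N$, hence also $H$. There is no explosion, so $e^{-H}du$ is invariant. Thus \emph{$u$ is a stationary process under $\rho_N\otimes\Prob$.}

We will use two decompositions. The $n$th Fourier coefficient of $\Nf_N(y)-\Nf_L(y)$ is
\begin{equation}\label{dec1}
\sum_{\substack{n_1-n_2+n_3=n\\ n_2\ne n_1,n_3}}y_{n_1}\cj{y_{n_2}}y_{n_3}-\mathbf 1_{L<\jb n\le N}\,|y_n|^2y_n ,
\end{equation}
where the sum is restricted to $L<\max(\jb n,\jb{n_1},\jb{n_2},\jb{n_3})\le N$. In particular, $\max_j\jb{n_j}>L/3$. When $y$ has law $\mu$, the terms of the sum are orthogonal up to the exchange of $n_1$ and $n_3$, and the diagonal terms form a function whose $L^2$-norm is $\prec L^{-2}$. The remaining part of $F_N-F_L$ is $\g$ times
\begin{equation}\label{dec2}
f(m_N)(P_N-P_L)y+\big(f(m_N)-f(m_L)\big)P_Ly .
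\end{equation}

\begin{lemma}\label{fixed}
Under $\mu$, uniformly in $t\ge0$,
\begin{gather}
\|P_L\phi\|_\infty+\|P_LS(t)F_N(\phi)\|_\infty\prec1,\label{f1}\\
\|q_N(\phi)-q_L(\phi)\|_{H^{-1/2}}+\|F_N(\phi)-F_L(\phi)\|_{H^{-1/2}}\prec L^{-1/2}.\label{f2}
\end{gather}
\end{lemma}

\begin{proof}
By orthogonality, $\E\|\Nf_N(\phi)\|_2^2\les\s_N^3$. The law of $P_LS(t)\Nf_N(\phi)$ is translation invariant, so its second moment at each point $x$ is also $O(\s_N^3)$. Lemma \ref{rules} (a) and (b) then bound its $L^\infty$-norm. The same argument applies to $P_LS(t)\phi$, and $f(m_N(\phi))\prec1$. This proves \eqref{f1}.

Next,
\[
\E\|q_N(\phi)-q_L(\phi)\|_{H^{-1/2}}^2=\sum_{L<\max_j\jb{n_j}\le N}\frac1{\jb{n_1-n_2}\ld_{n_1}\ld_{n_2}}\les\frac{\ell^2}L .
\]
Here we summed first over the largest frequency, using Lemma \ref{count} with $\theta$ the first coordinate of $n_1-n_2$. In the same way, the sum in \eqref{dec1} has second moment $O(\ell^3/L)$ in $H^{-1/2}$. Now apply Lemma \ref{rules} (a). Finally, \eqref{dec2} is $\prec L^{-1/2}$ in $H^{-1/2}$, because $f$ is Lipschitz and $m_N-m_L$ is the mean of $q_N-q_L$.
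\end{proof}

By stationarity, \eqref{f1} and \eqref{f2} hold with $\phi$ replaced by $u(t')$ or $z(t')$, for each $t'$. By the equations, the time increments of $u$ and $z$ are $\prec N^{O(1)}|t-t'|^{1/2}$. Together with \eqref{zgamma}, Lemma \ref{rules} (b) therefore gives
\begin{gather}
\|P_Lu\|_{C_TL^\infty}\prec1,\qquad\|q_N(u)-q_L(u)\|_{C_TH^{-1/2}}+\|F_N(u)-F_L(u)\|_{C_TH^{-1/2}}\prec L^{-1/2},\label{supu}\\
\sup_{\g\in[0,1]}\|P_Lz_\g\|_{C_TL^\infty}\prec1,\qquad\sup_{\g\in[0,1],\,t\le T}|m_N(z_\g(t))-m_L(z_\g(t))|\prec L^{-1/2}.\label{supz}
\end{gather}
The bounds \eqref{supz} hold under $\mu\otimes\Prob$. Moreover, \eqref{duh} and \eqref{f1} give the short-time approximation
\begin{equation}\label{approx}
\|P_L(u(t)-z(t))\|_\infty\prec\tau\qquad\text{for }0\le t\le\tau .
\end{equation}

\subsection{The truncation error}

\begin{proposition}\label{cubic}
We have $\|\I(F_N(u)-F_L(u))\|_{C_TL^2}\prec L^{-1/3}$.
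\end{proposition}

\begin{proof}
The time derivative of this integral is $\prec N^2$ in $L^2$, so by Lemma \ref{rules} (b) we may fix the time. The two terms of \eqref{dec2} contribute $\prec L^{-2}$ and $\prec L^{-1/2}$ respectively. For the first one we use $\g\int_0^\infty e^{-\g L^2t}dt=L^{-2}$ when $\g>0$.

To treat $\Nf_N-\Nf_L$, let $\tau=L^{-1/3}$, and cut the time integral into $O(1/\tau)$ pieces of length $\tau'\le\tau$. Since $S(t)$ is a contraction on $L^2$ and $u$ is stationary, it suffices to show that
\begin{equation}\label{piece}
\Big\|\int_0^{\tau'}S(\tau'-t)(\Nf_N-\Nf_L)(u(t))\,dt\Big\|_2\prec\tau^2 .
\end{equation}
By \eqref{approx} and the $L^\infty$ bounds on $u$, $z$ and their projections, replacing $u$ by $z$ costs $\prec\tau^2$. The resulting expression may be estimated under $\mu\otimes\Prob$. The diagonal terms in \eqref{dec1} contribute $\prec\tau L^{-2}$. By Wick's theorem and \eqref{cov}, the second moment of the rest is at most
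\[
2\sum_{n_1,n_2,n_3}\frac1{\ld_{n_1}\ld_{n_2}\ld_{n_3}}\Big|\int_0^{\tau'}\!\!\int_0^{\tau'}e^{i\kappa(t-t')-\psi(t,t')}\,dt\,dt'\Big| .
\]
The frequencies are restricted as in \eqref{dec1}, and
\begin{gather*}
\kappa=\ld_n-\ld_{n_1}+\ld_{n_2}-\ld_{n_3}=2(n_2-n_1)\cdot(n_2-n_3),\\
\psi=\g(\ld_{n_1}+\ld_{n_2}+\ld_{n_3})|t-t'|+\g\ld_n(2\tau'-t-t').
\end{gather*}
By Lemma \ref{osc}, the double integral is $O(\tau/\jb\kappa)$. Since $n_2\ne n_1,n_3$, the function $\kappa$ satisfies the hypothesis of Lemma \ref{count} in each $n_j$ when the other two frequencies are fixed. Summing first over the largest frequency, we bound the second moment by $C\ell^3\tau/L=C\ell^3\tau^4$. Lemma \ref{rules} (a) now gives \eqref{piece}.
\end{proof}

\subsection{The quadratic form}

\begin{proposition}\label{quadratic}
For every interval $I$ of length $\tau$, we have $\A_I^{K,L}(u)\prec\tau^2+K^{-1/4}$.
\end{proposition}

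\begin{proof}
By stationarity, we may take $I=[0,\tau]$. By \eqref{approx}, replacing $u$ by $z$ costs $\prec\tau^2$. It remains to prove that $\A_I^{K,L}(z)\prec K^{-1/4}$ under $\mu\otimes\Prob$.

Let $z'$ be an independent copy of $z$, and put
\[
X=(P_L-P_K)(z+z'),\qquad Y=(P_L+P_K)(z-z').
\]
These Gaussian processes are independent. The form $b(\cdot,\cdot\,;h)$ is symmetric and complex bilinear, and $\E z'_n=\E z'_nz'_{n'}=0$. Hence
\[
(b_L-b_K)(z;h)=\E_{z'}\,b(X,Y;h).
\]
Write $h_t=S(t)h$. We have $\int_0^\tau b(X,Y;h_t)\,dt=\sum_{n,n'}A_{nn'}\bar h_n\bar h_{n'}$, where $A$ is the symmetric matrix defined, for $h\in E_L$, by
\[
A\bar h=P_L\int_0^\tau S(t)^*\big(Xr-\jb{X,h_t}Y\big)\,dt,\qquad r(t)=Y\bar h_t-\jb{Y,h_t}.
\]
On the left, $\bar h$ denotes the vector of conjugated Fourier coefficients. By Jensen's inequality, it suffices to show $\|A\|\prec K^{-1/4}$.

Condition on $Y$, and put $y=\|Y\|_{C_TL^\infty}$, so that $y\prec1$. Then $A$ is a Gaussian matrix of size $O(N^2)$. By Lemma \ref{nck}, we only need to show that
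\begin{equation}\label{variance}
\E_X\|A\bar h\|_2^2\les\ell K^{-1/2}y^2\qquad\text{for each fixed $h$ with }\|h\|_2=1 .
\end{equation}
Since $\E|\jb{X,h_t}|^2\le2K^{-2}$, the term $\jb{X,h_t}Y$ satisfies this bound. For the other term, note that $r(t)$ is now deterministic, has \emph{zero spatial mean}, and satisfies $\|r(t)\|_2\le y$. By \eqref{cov},
\[
\E_X\Big\|\int_0^\tau S(t)^*(Xr)\,dt\Big\|_2^2=\sum_{k\ne0}\int_0^\tau\!\!\int_0^\tau\mathcal K_k(t,t')\,r_k(t)\cj{r_k(t')}\,dt\,dt',
\]
where
\[
\mathcal K_k(t,t')=2\sum_{K<\jb n\le L}\ld_n^{-1}e^{i(2k\cdot n+|k|^2)(t-t')-\g\ld_n|t-t'|-\g\ld_{n+k}(t+t')}.
\]
Expanding the square, and applying Lemmas \ref{osc} and \ref{count} with $k\neq0$, we obtain
\[
\|\mathcal K_k\|_{L^2([0,\tau]^2)}^2\les\sum_{K<\jb n,\jb{n'}\le L}\frac1{\ld_n\ld_{n'}\jb{2k\cdot(n-n')}}\les\frac{\ell^2}K .
\]
By Cauchy-Schwarz, the expectation is at most $C\ell K^{-1/2}\int_0^\tau\|r\|_2^2\,dt$. This proves \eqref{variance}.
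\end{proof}

\section{Proof of Theorems \ref{main} and \ref{uncorrected}}\label{SEC:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\rho$ and $\mu$ are equivalent, we work under $\mu\otimes\Prob$. It suffices to treat each $T\in\N$. In Steps 1--4, $N$ is dyadic, the parameters $\Theta,\tau,K$ are given by \eqref{param}, and $\Gamma_N=N^{-20}\Z\cap[0,1]$.

\medskip\noindent
$\bullet$ \textbf{Step 1: almost sure bounds.}
Consider the following bounds for $u=u_{\g,M}$, where $\g\in\Gamma_N$ and $N\le M\le2N$:
\begin{equation}\label{good}
\begin{gathered}
{[u]_{\g,M}}\le\tfrac12\Theta,\qquad\|F_M(u)-F_K(u)\|_{C_TH^{-1/2}}\le1,\\
\|\I(F_M(u)-F_N(u))\|_{C_TL^2}\le\Theta N^{-1/3}.
\end{gathered}
\end{equation}
We apply \eqref{supu} and Propositions \ref{cubic} and \ref{quadratic} with cutoff $M$, noting that $K^{-1/4}=\tau^2$. These estimates are uniform in $K$ and $\tau$. By Lemma \ref{rules} (b) and (c), we can thus fix $C_0$ so that \eqref{good} fails with $\rho_M\otimes\Prob$-probability $O(N^{-23})$. There are $O(N^{21})$ pairs $(\g,M)$. By \eqref{transfer} and the Borel-Cantelli lemma, almost surely \eqref{good} holds for all these pairs once $N$ is large.

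Similarly, \eqref{supz} and the fact that $\phi,W\in C_TH^{-3/2}$ show that, almost surely, for all large $L$ and $N$,
\begin{equation}\label{goodz}
\sup_{\g\in[0,1]}\|P_Lz_\g\|_{C_TL^\infty}\le(\log L)^C,\qquad\|P_{2N}\phi\|_2+\|P_{2N}W\|_{C_TL^2}\le N^2 .
\end{equation}

Let $\alpha=1/(300C_0)$, so that $K^{2\alpha}\le\ell^{1/4}$ for large $N$, and define
\[
\tn u=\sup_{L\in\N}L^{-\alpha}\|P_Lu\|_{L^2_TL^\infty}.
\]
Stationarity, Lemma \ref{nelson}, and \eqref{f1} with $L$ in place of $N$ give
\[
\E_{\rho_N}\tn{u_{0,N}}^p\les_p\sum_{L\ge1} L^{-\alpha p}\big(\log(2+L)\big)^{Cp}\les_p1\qquad\text{for }p>1/\alpha .
\]
By Markov's inequality, \eqref{transfer} and Borel-Cantelli, almost surely, for all large dyadic $N$,
\begin{equation}\label{good0}
\tn{u_{0,N}}\le\tfrac12\ell^{1/10}.
\end{equation}
We now fix an outcome for which \eqref{good}--\eqref{good0} hold for large $N$. Steps 2--4 are deterministic.

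\medskip\noindent
$\bullet$ \textbf{Step 2: one scale.}
Let $N$ be large, and suppose that $\g\in\Gamma_N$ satisfies
\begin{equation}\label{low}
\Lambda(u_{\g,N})\le\tfrac12\ell^{1/2}.
\end{equation}
We claim that, for $N\le M\le2N$ and all $\g'\in[0,1]$ with $|\g'-\g|\le N^{-20}$,
\begin{equation}\label{step}
\|v_{\g',M}-v_{\g,N}\|_{C_TL^2}\le e^{\ell^{3/4}}N^{-1/3},\qquad\tn{u_{\g',M}-u_{\g,N}}\le N^{-\alpha/9}.
\end{equation}

We first change the cutoff. Let $D_M=\I(F_M-F_N)(u_{\g,M})$. By \eqref{duh} and \eqref{good}, Proposition \ref{stab} applies with cutoff $N$ to $u_1=u_{\g,N}$ and $u_2=P_Nu_{\g,M}$, with $D=P_ND_M$. Moreover, $(1-P_N)v_{\g,M}=-(1-P_N)D_M$. Hence
\begin{equation}\label{cutoff}
\|v_{\g,M}-v_{\g,N}\|_{C_TL^2}\le2e^{\ell^{2/3}}\Theta N^{-1/3}.
\end{equation}
By \eqref{sob} and \eqref{low}, it follows that $\Lambda(u_{\g,M})\le\ell^{1/2}$.

We next change the viscosity. Let $u_1=u_{\g,M}$ and $u_2=u_{\g',M}$, and suppose that
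\begin{equation}\label{boot}
\|u_1-u_2\|_{C_TL^2}\le N^{-3}.
\end{equation}
Then $\|P_L(u_1-u_2)\|_{C_TL^\infty}\les N^{-2}$ for all $L$. So $[u_2]_{\g,M}$ differs from $[u_1]_{\g,M}$ by $O(\ell^{O(1)}N^{-2})$, and $[u_2]_{\g,M}\le\Theta$. Proposition \ref{stab} applies with
\[
D=P_M(z_\g-z_{\g'})-\I_\g F_{\g,M}(u_2)+\I_{\g'}F_{\g',M}(u_2).
\]
By \eqref{zgamma} and \eqref{goodz},
\[
\|D\|_{C_TL^2}\les N^6|\g-\g'|^{1/2}+N^2\Theta^3|\g-\g'|\les N^{-4}.
\]
Thus \eqref{boot} improves to the bound $\frac12N^{-3}$. Since $u_2$ is continuous in $\g'$ and equals $u_1$ at $\g'=\g$, \eqref{boot} holds whenever $|\g'-\g|\le N^{-20}$. Together with \eqref{cutoff} and \eqref{zgamma}, this gives the first bound in \eqref{step}.

For the second bound, let $d=u_{\g',M}-u_{\g,N}$. We have shown that $\|P_Nd\|_{C_TL^2}\le N^{-1/4}$, and that $\|P_Ld\|_{C_TL^\infty}\le2\Theta$ for all $L$. Using the former with \eqref{sob} for $L\le N^{1/8}$, and the latter for $L>N^{1/8}$, we get $\tn d\les\Theta N^{-\alpha/8}$. This proves the claim.

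\medskip\noindent
$\bullet$ \textbf{Step 3: the low frequencies.}
We show that \eqref{low} holds for all $\g\in\Gamma_N$ once $N$ is large. Fix a large dyadic $N_0$, and put $\g_0=N_0^{-20}$.

Consider first $\g<\g_0$. For $N\ge N_0$, let $R_N$ be the maximum of $\tn{u_{\g,N}}$ over $\Gamma_N\cap[0,\g_0)$. Suppose that $R_N\le\ell^{1/10}$. Then $\Lambda(u_{\g,N})\le K^{2\alpha}R_N^2\le\frac12\ell^{1/2}$ on this set. Every point of $[0,\g_0)$ lies within $N^{-20}$ of the set, so \eqref{step} gives
\[
R_{2N}\le R_N+N^{-\alpha/9}.
\]
Now $\Gamma_{N_0}\cap[0,\g_0)=\{0\}$, so $R_{N_0}\le\frac12(\log N_0)^{1/10}$ by \eqref{good0}. Also, the sum of $N^{-\alpha/9}$ over dyadic $N\ge N_0$ is at most $\frac12$ if $N_0$ is large. By induction, $R_N\le(\log N_0)^{1/10}$ for all dyadic $N\ge N_0$, and \eqref{low} follows.

Now let $\g\ge\g_0$. By \eqref{duh} and \eqref{good}, Lemma \ref{diss} applies with
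\[
y=P_Kv_{\g,N},\qquad\zeta=P_Kz_\g,\qquad e=-P_K(F_N-F_K)(u_{\g,N}).
\]
Using \eqref{sob} and \eqref{goodz}, we obtain
\[
\Lambda(u_{\g,N})\les\s_K\int_0^T\|y\|_{H^1}^2dt+\|\zeta\|_{C_TL^\infty}^2\les_{\g_0}(\log K)^{C}.
\]
Since $\log K\les\log\ell$, this gives \eqref{low} for large $N$.

\medskip\noindent
$\bullet$ \textbf{Step 4: convergence.}
By Steps 2 and 3, for large dyadic $N$ and $N\le M\le2N$,
\[
\sup_{\g\in[0,1]}\|v_{\g,M}-v_{\g,N}\|_{C_TH^s}\les e^{\ell^{3/4}}N^{s-1/3}.
\]
The right side is summable over dyadic $N$. Hence the whole sequence $v_{\g,M}$ converges in $C([0,1]\times[0,T];H^s)$ to a limit $v_\g$. By \eqref{goodz}, the dyadic decomposition of $z_\g$ converges in $C([0,1]\times[0,T];H^{-\eps})$. Therefore $u_\g=z_\g+v_\g$ is continuous in $(\g,t)$ with values in $H^{-\eps}$. This proves the first assertion of the theorem and part (ii).

\medskip\noindent
$\bullet$ \textbf{Step 5: proof of (i).}
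For a bounded continuous function $\Phi$ on $H^{-\eps}$, invariance of $\rho_N$ gives
\[
\int\Phi(U_{\g,N}(t))\,d\rho_N\,d\Prob=\int\Phi\,d\rho_N .
\]
Since $\rho_N\to\rho$ in total variation and $U_{\g,N}(t)\to u_\g(t)$ almost surely, $u_\g(t)$ has law $\rho$ under $\rho\otimes\Prob$. Convergence in total variation also provides the coupling in (i). Under it, the solution with data of law $\rho_N$ equals $U_{\g,N}$ with probability tending to one, so it converges to $u_\g$ in probability.

Since $u_\g(t)$ has law $\rho$, summing \eqref{f2} over dyadic scales shows that $F_N(u_\g)$ is Cauchy in $L^1(\Omega\times[0,T];H^{-1/2})$. Furthermore,
\[
\|F_N(u_\g)-F_N(u_{\g,N})\|_2\les\big(\ell+\|P_Nu_\g\|_\infty+\|u_{\g,N}\|_\infty\big)^2\|v_\g-v_{\g,N}\|_2 .
\]
The last factor is almost surely $O(N^{-1/4})$, uniformly on $[0,T]$. We have $\|P_Nu_\g\|_{L^2_TL^\infty}\prec1$ by \eqref{f1}, and $\|u_{\g,N}\|_{C_TL^\infty}\le\ell^{O(1)}$ by Step 2. So the left side tends to zero in $L^1([0,T])$ in probability, and we can pass to the limit in \eqref{duh}.
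\end{proof}

\begin{proof}[Proof of Theorem \ref{uncorrected}]
For each $R\in\N$, choose $G_R$ as in \eqref{fV} with $G_R(m)=-m^2$ on $[-R,R]$. The associated function $f$ vanishes on $[-R,R]$. Almost surely, Theorem \ref{main} holds for all the $G_R$ at once. For each of them,
\[
m_N(U_{\g,N})=m_N(z_\g)+2\Re\jb{P_Nz_\g,v_{\g,N}}+\|v_{\g,N}\|_2^2 .
\]
The first term converges uniformly on $[0,1]\times[0,T]$ almost surely, by \eqref{supz} and Borel-Cantelli. So do the other two, because $P_Nz_\g$ converges uniformly in $H^{-1/4}$ and $v_{\g,N}$ converges uniformly in $H^{1/4}$. The limit $m(\g,t)$ is continuous. It equals $m_*=\lim_Nm_N(\phi)$ when $t=0$, and also when $\g=0$, by conservation of mass.

The number $m_*$ does not depend on $R$, so we can take $R>|m_*|+2$. By continuity, $|m|<R-1$ on a set of the form stated in the theorem. For large $N$, we then have $|m_N(U_{\g,N})|<R$ on this set. There, $U_{\g,N}$ is the unique solution of \eqref{eq} with $f=0$, and the conclusions follow from Theorem \ref{main}.
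\end{proof}

\end{document}
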